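\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\Int}[1]{\mathsf{Int}_{#1}}
\newcommand{\Asc}[1]{\mathcal{A}_{#1}}
\newcommand{\Words}[1]{\mathcal{W}_{#1}}
\newcommand{\asc}{\mathsf{asc}}
\newcommand{\code}{\mathsf{code}}
\newcommand{\mat}{\mathsf{mat}}
\newcommand{\ind}{\mathsf{index}}
\newcommand{\dimn}{\mathsf{dim}}
\newcommand{\slot}[1]{\,\square_{#1}\,}

\title[Ascent sequences and matrices, one row at a time]{Ascent sequences and upper triangular matrices,\\ one row at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof that the map of Dukes and Parviainen, from upper triangular matrices with no zero row or column to ascent sequences, is a bijection.
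The two structures are shown to be two codes for the same word.
Writing the word from left to right produces the ascent sequence.
Writing it from its largest letter down to its smallest produces the matrix, one row per letter, with no constraint between the rows.
Several known correspondences between statistics can be read off from this description.
\end{abstract}

\section{Introduction}

A \emph{Fishburn matrix} is a square upper triangular matrix of non-negative integers in which no row and no column is zero. For $n\geq 1$, write $\Int{n}$ for the set of Fishburn matrices whose entries add up to $n$.
An \emph{ascent top} of a sequence $y$ is a term $y_t$ with $y_{t-1}<y_t$, and $\asc(y)$ counts these terms.
Write $\Asc{n}$ for the set of \emph{ascent sequences} of length $n$, the integer sequences $(x_1,\ldots,x_n)$ with
$$x_1=0 \quad\mbox{and}\quad 0\leq x_t\leq 1+\asc(x_1,\ldots,x_{t-1})\ \mbox{ for } 1<t\leq n.$$
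For instance,
\begin{equation}\label{eq:example}
\begin{pmatrix}
1&1&0&0&1\\
0&0&2&1&0\\
0&0&0&0&1\\
0&0&0&1&0\\
0&0&0&0&1
\end{pmatrix}\in\Int{9}
\qquad\mbox{and}\qquad
(0,1,0,1,3,1,1,2,0)\in\Asc{9}.
\end{equation}

The matrices go back to Fishburn's work on interval orders \cite{F}, and the sequences are due to Bousquet-M\'elou, Claesson, Dukes and Kitaev \cite{BCDK}.
Dukes and Parviainen \cite[Theorem 4]{DP} proved that a recursively defined map $\Gamma:\Int{n}\to\Asc{n}$ is a bijection.
Their proof uses three rules for shrinking a matrix and three for enlarging it, and checks that the rules preserve the class and undo one another.
Chen, Yan and Zhou \cite{CYZ} obtained a second bijection by altering one of the rules. Another route passes through matrices with restricted columns, see Dukes and Sagan \cite{DS} and Zang and Zhou \cite{ZZ}.

The work closest to ours is that of Cerbai and Claesson \cite{CC2}. They recover $\Gamma$ by passing from an ascent sequence to its modified sequence, then to a binary tree, and then to the decomposition of that tree into right paths, each of which gives one column of the matrix (in the present orientation).
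We use the same modified sequences. They were introduced in \cite{BCDK} and characterized by ascent tops in \cite{CC1}, so Lemma~\ref{lem:code} below is known and is reproved only for completeness.
Our formula \eqref{eq:column} is a closed form of the path labels that are defined recursively in \cite{CC2}.

What we believe to be new is Lemma~\ref{lem:rows}, which builds the word by rows instead of by columns.
If zero columns are allowed for a moment, as they are in the enumerations of \cite{J,C}, then the rows of a matrix are independent of one another. Each row simply says where to insert the copies of one letter, much as an inversion table does for a permutation.
No trees and no enlarging rules are needed, and no entry of the matrix is ever moved. The shrinking rules are consulted once, at the end, to recognize the resulting bijection as $\Gamma$.

Section~\ref{sec:main} contains the whole proof and relies on no outside result.
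In section~\ref{sec:stats} we read off some statistics, and section~\ref{sec:end} closes with a variant and a question.

\section{Words and upper triangular matrices}\label{sec:main}

A \emph{word} $w=w_1\cdots w_n$ is a sequence of real numbers, and its \emph{letters} are the distinct values of its terms.
We identify words that differ by an order-preserving renaming of the letters, so we may take the letters to be $1,\ldots,d$ whenever this is convenient.
A term is \emph{new} if it is the leftmost copy of its letter. Let $\Words{n}$ be the set of words of length $n$ with the following two properties.
\begin{enumerate}
\item[(W1)] Every ascent top is new.
\item[(W2)] Every new term other than $w_1$ is an ascent top.
\end{enumerate}

We attach a sequence and a matrix to any word $w$. The sequence is $\code(w)=(x_1,\ldots,x_n)$, where $x_t$ is the number of distinct letters smaller than $w_t$ that occur to the left of $w_t$.
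For the matrix, let $\ell_t=\max(w_1,\ldots,w_t)$, and let $r_t$ be the first term to the right of $w_t$ that is larger than $w_t$, with $r_t=\infty$ if there is none. The \emph{column} of the term $w_t$ is the letter
\begin{equation}\label{eq:column}
c_t=\min(\ell_t,r_t).
\end{equation}
The rows and columns of $\mat(w)$ are indexed by the letters of $w$ in increasing order, and its $(i,j)$ entry is the number of $t$ with $w_t=i$ and $c_t=j$.
This matrix has sum $n$ and no zero row, and it is upper triangular because $c_t\geq w_t$.

\begin{example}
The word $w=141252231$ lies in $\Words{9}$. The table
$$\begin{array}{c|ccccccccc}
w_t   &1&4&1&2&5&2&2&3&1\\ \hline
x_t   &0&1&0&1&3&1&1&2&0\\
\ell_t&1&4&4&4&5&5&5&5&5\\
r_t   &4&5&2&5&\infty&3&3&\infty&\infty\\
c_t   &1&4&2&4&5&3&3&5&5
\end{array}$$
shows that $\mat(w)$ and $\code(w)$ are the matrix and the sequence in \eqref{eq:example}.
\end{example}

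We first write a word from left to right.

\begin{lemma}\label{lem:code}
The map $\code$ is a bijection from $\Words{n}$ to $\Asc{n}$, and each $w\in\Words{n}$ has $1+\asc(\code(w))$ letters.
\end{lemma}

\begin{proof}
We use induction on $n$, the case $n=1$ being trivial. Every word in $\Words{n+1}$ extends a unique $w\in\Words{n}$. Let $w$ have letters $1,\ldots,d$ and last term $m$, so that $x=\code(w)$ ends in $m-1$.
By (W1) and (W2), the next term either repeats one of $1,\ldots,m$ or is one of the new letters $m+\frac12,\ldots,d+\frac12$.
These choices append to $x$ the values $0,\ldots,m-1$ and $m,\ldots,d$, respectively.
So each value from $0$ to $d=1+\asc(x)$ is appended exactly once, and the word gains a letter exactly when its code gains an ascent top.
\end{proof}

Next we write a word from its largest letter down to its smallest. A \emph{record} is a term larger than everything to its left.

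\begin{lemma}\label{lem:rows}
The map $\mat$ is a bijection from the words with $d$ letters that satisfy {\rm (W1)} to the $d\times d$ upper triangular matrices of non-negative integers with no zero row.
\end{lemma}

\begin{proof}
We use induction on $d$, starting from the empty word and the empty matrix.
Let $w$ have letters $1,\ldots,d$, and let $u$ be what remains when its 1s are erased.
A \emph{slot} of $u$ is the place just before a new term, or the right-hand end. There are $d$ slots.
The ascent tops of $w$ are those of $u$ together with the terms of $u$ that directly follow a 1. Hence $w$ satisfies (W1) if and only if $u$ does and all the 1s lie in slots.

Suppose that this is so. The 1s do not affect the columns of the other terms, so $\mat(u)$ is $\mat(w)$ without its first row and column.
To find the first row, let $m_1<\cdots<m_p$ be the records of $u$. Put $m_0=1$, and let $m_{p+1}=\infty$ stand for the right-hand end.
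By \eqref{eq:column}, a 1 in the slot before $m_k$ has column $m_{k-1}$, and a 1 in the slot before any other new term $j$ has column $j$.
Thus each of the $d$ columns is served by exactly one slot, and the first row of $\mat(w)$ lists how many 1s each slot receives.
For a fixed $u$, every non-zero first row therefore arises from exactly one $w$, which completes the induction.
\end{proof}

\begin{example}
We recover the word from the matrix in \eqref{eq:example}, working upwards. The symbol $\square_j$ marks the slot that serves column $j$, and row $i$ puts $A_{i,j}$ copies of $i$ there.
$$\begin{array}{c|r|l|l}
i&(A_{i,i},\ldots,A_{i,5})&\mbox{slots}&\mbox{result}\\ \hline
5&(1)&\slot{5}&5\\
4&(1,0)&\slot{4}5\slot{5}&45\\
3&(0,0,1)&\slot{3}4\slot{4}5\slot{5}&453\\
2&(0,2,1,0)&\slot{2}4\slot{4}5\slot{3}3\slot{5}&425223\\
1&(1,1,0,0,1)&\slot{1}4\slot{2}2\slot{4}522\slot{3}3\slot{5}&141252231
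\end{array}$$
\end{example}

The remaining condition on words matches the remaining condition on matrices. Observe that the left neighbour of a finite $r_t$ is at most $w_t$. So, for a word satisfying (W1),
\begin{equation}\label{eq:new}
\mbox{every finite $r_t$ is an ascent top, and hence is new.}
\end{equation}

\begin{lemma}\label{lem:columns}
A word $w$ that satisfies {\rm (W1)} also satisfies {\rm (W2)} if and only if $\mat(w)$ has no zero column.
\end{lemma}

\begin{proof}
Let $w_s$ be the leftmost copy of a letter $j$. We claim that column $j$ is non-zero if and only if $s=1$ or $w_s$ is an ascent top.
If $w_s$ is a record then both statements hold, since $c_s=j$.
Otherwise $s>1$ and no $\ell_t$ equals $j$. Then $c_t=j$ forces $r_t=j$, and $w_s$ is an ascent top by \eqref{eq:new}.
Conversely, if $w_s$ is an ascent top then $r_{s-1}=j<\ell_{s-1}$, and so $c_{s-1}=j$.
\end{proof}

These three lemmas already give bijections
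$$\Int{n}\ \xleftarrow{\ \mat\ }\ \Words{n}\ \xrightarrow{\ \code\ }\ \Asc{n}.$$
It remains to compare them with $\Gamma$, whose definition we now recall from \cite{DP} in the wording of row sums used in \cite{DM}.
For $A\in\Int{n}$, let $d=\dimn(A)$ be the number of rows, and let $m=\ind(A)$ be the least $i$ with $A_{i,d}>0$. When $n\geq 2$, form $f(A)$ as follows.
\begin{enumerate}
\item[(\textsf{Rem1})] If row $m$ has sum at least 2, subtract 1 from $A_{m,d}$.
\item[(\textsf{Rem2})] If row $m$ has sum 1 and $m=d$, discard row and column $m$.
\item[(\textsf{Rem3})] If row $m$ has sum 1 and $m<d$, transfer the top $m-1$ entries of column $m$ to column $d$, which is zero in those rows. Then discard row and column $m$.
\end{enumerate}
Set $\Gamma((1))=(0)$, and for $n\geq2$ let $\Gamma(A)$ be $\Gamma(f(A))$ followed by $m-1$.
On words, all three rules just delete the last term.

\begin{lemma}\label{lem:delete}
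Let $w\in\Words{n}$ have letters $1,\ldots,d$ and last term $m$, and let $A=\mat(w)$. Then $\ind(A)=m$, and if $n\geq2$ then $f(A)=\mat(w_1\cdots w_{n-1})$.
\end{lemma}

\begin{proof}
If $r_t=\infty$ then $c_t=\ell_t=d$. If $r_t$ is finite then it differs from $\ell_t$ by \eqref{eq:new}, so $c_t<d$.
Column $d$ therefore consists of the terms with nothing larger to their right. The smallest of these is $w_n$, so $\ind(A)=m$.

Deleting $w_n$ takes 1 from $A_{m,d}$. It also turns $r_t$ into $\infty$ wherever $r_t$ was the term $w_n$, and we call these terms $w_t$ \emph{released}. No other term changes column.
If row $m$ has sum at least 2, then $w_n$ is not new and by \eqref{eq:new} nothing is released. This is \textsf{Rem1}.
Otherwise the letter $m$ disappears, along with its row and column.
If $m=d$, a released term has column $\ell_t$ both before and after the deletion. This is \textsf{Rem2}.
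If $m<d$, a released term has $\ell_t=d$, so it passes from column $m$ to column $d$. Column $m$ holds no other terms, because no $\ell_t$ equals $m$. This is \textsf{Rem3}.
\end{proof}

\begin{theorem}[Dukes and Parviainen]\label{thm:main}
For every $n\geq1$, the map $\Gamma$ is a well-defined bijection from $\Int{n}$ to $\Asc{n}$. If $x=\Gamma(A)$, then $\dimn(A)=\asc(x)+1$ and $\ind(A)=x_n+1$.
\end{theorem}

\begin{proof}
By Lemmas~\ref{lem:rows} and~\ref{lem:columns}, $\mat$ is a bijection from $\Words{n}$ to $\Int{n}$.
Let $A=\mat(w)$ with $w\in\Words{n}$. By Lemma~\ref{lem:delete}, $\ind(A)-1$ is the last term of $\code(w)$, and for $n\geq 2$ we have $f(A)=\mat(w_1\cdots w_{n-1})\in\Int{n-1}$.
By induction, $\Gamma(A)$ is defined and equals $\code(w)$. Hence $\Gamma=\code\circ\mat^{-1}$, and Lemma~\ref{lem:code} gives both the bijectivity and the formula for $\dimn(A)$.
\end{proof}

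\section{Statistics}\label{sec:stats}

The results of this section are from \cite[\S\S3--4]{DP}. We include them to show that they can be read directly from the word.

The \emph{modified sequence} $\hat{x}$ of $x\in\Asc{n}$ is formed by visiting the ascent tops $x_t$ from left to right, each time adding 1 to every earlier term that is at least $x_t$.
In the proof of Lemma~\ref{lem:code}, this is the renaming that restores integer letters after a new letter is appended. So the word with code $x$ is given by $w_t=\hat{x}_t+1$.

A \emph{right-to-left maximum} is a term with nothing larger to its right, and a \emph{run} is a maximal block of equal adjacent terms.
The \emph{components} of a sequence are the pieces left by cutting it at every place where all earlier terms are smaller than all later ones.

\begin{corollary}
Let $A\in\Int{n}$ have $d$ rows, and let $x=\Gamma(A)$.
\begin{enumerate}
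\item[(i)] Row $k$ sums to the number of terms of $\hat{x}$ equal to $k-1$. In particular, row $1$ sums to the number of zeros of $x$.
\item[(ii)] The entry $A_{k,d}$ counts the right-to-left maxima of $\hat{x}$ equal to $k-1$.
\item[(iii)] The matrix $A$ has as many diagonal blocks as $\hat{x}$ has components.
\item[(iv)] The trace of $A$ counts the $t$ with $x_t=\asc(x_1,\ldots,x_t)$.
\item[(v)] The diagonal of $A$ is positive if and only if $x=\hat{x}$.
\item[(vi)] The positive entries of $A$ are, in some order, the lengths of the runs of $x$. In particular, $A$ is binary if and only if adjacent terms of $x$ always differ.
\end{enumerate}
\end{corollary}

\begin{proof}
Write $A=\mat(w)$ with $w\in\Words{n}$ on the letters $1,\ldots,d$. Part (i) is the definition of $\mat$, together with the fact that modification never raises a zero. Part (ii) was seen in the proof of Lemma~\ref{lem:delete}.

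(iii) For $1\leq k<d$, the matrix splits after row $k$ if and only if no $t$ has $w_t\leq k<c_t$. No such $t$ exists when all terms at most $k$ precede all larger terms. Otherwise the last term that is at most $k$ provides one.

(iv) and (v) We have $c_t=w_t$ exactly when $w_t$ is the largest letter of $w_1\cdots w_t$. By Lemma~\ref{lem:code}, this means $x_t=\asc(x_1,\ldots,x_t)$.
It also shows that the diagonal is positive exactly when the letters first appear in increasing order, that is, when $x_t=w_t-1$ for all $t$.

(vi) The $A_{i,j}$ copies of $i$ placed in one slot form a run. Later insertions cannot split it, since they occur only before new terms or at the end.
By the proof of Lemma~\ref{lem:code}, $w_t=w_{t+1}$ if and only if $x_t=x_{t+1}$.
\end{proof}

\section{A variant and a question}\label{sec:end}

Records enter the proof only because we wanted the particular map $\Gamma$.
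For a word on $1,\ldots,d$, one may instead use the column $r_t-1$, reading $\infty$ as $d+1$.
In Lemma~\ref{lem:rows}, the slot before the leftmost $j$ then serves column $j-1$, and the right-hand end serves column $d$.
Column $d$ is never zero, and by \eqref{eq:new} column $j-1$ is non-zero exactly when the leftmost $j$ is an ascent top. This holds for all $j\geq 2$ exactly when (W2) does.
So we again get a bijection from $\Words{n}$ to $\Int{n}$. It differs from $\mat$: the word $11312$ now has first row $(1,2,0)$ rather than $(2,1,0)$.

Modified sequences have also been defined for the difference ascent sequences of \cite{DS}, see Cerbai, Claesson and Sagan \cite{CCS}.

\begin{question}
Can modified difference ascent sequences be built from the largest letter down, by independent choices as in Lemma~\ref{lem:rows}? If so, which matrices record the choices?
\end{question}

\end{document}
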